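\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\id{\operatorname{id}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\ord{\operatorname{ord}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\ch{\operatorname{ch}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Vect{\operatorname{Vec}}
\newcommand\St{\mathrm{St}}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\mat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand\claim[1]{\smallbreak\noindent{\bf Claim #1.}}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\CC{\mathbb C}\def\FF{\mathbb F}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
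\def\cE{\mathcal E}\def\cS{\mathcal S}\def\cT{\mathcal T}\def\cV{\mathcal V}
\def\cZ{\mathcal Z}\def\cM{\mathcal M}\def\cO{\mathcal O}\def\gp{\mathfrak p}

\begin{document}

\title{On Hopf algebras of dimension $dp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a positive integer $d$. We reduce the classification of Hopf algebras of
dimension $dp$ in characteristic zero, for all large primes $p$, to dimensions
dividing $d$. Such a Hopf algebra $H$, or its dual, has a semisimple Hopf
subalgebra whose index divides $d$. Moreover, the category of $H$-modules arises
from a tensor category of dimension dividing $d$ by two group extensions and
Morita equivalences. Nothing is assumed about $d$, the coradical or the
group-like elements. The proof rests on a short linear relation between modified
dimensions of simple projective objects of a Drinfeld center.
\end{abstract}

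\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero and let $p$ be a
prime. Hopf algebras over $k$ of dimension $dp$ have been studied for a few
kinds of cofactor $d$.
\begin{enumerate}
\item[(i)] For $d=1$ they are group algebras, by Zhu \cite{Z}.
\item[(ii)] For a prime $d\neq p$ they are semisimple. This is due to Ng
\cite{Ng} for $d=2$, and to Zhen, Liu and Yu \cite{ZLY} in general.
\item[(iii)] Semisimplicity in these two cases has just been extended to finite
tensor categories, by Etingof, Gelaki, Nikshych and Ostrik \cite{EGNO2} and by
Etingof and Nikshych \cite{EN}.
\item[(iv)] For $d=4$ and $d=8$ there are non-semisimple examples and partial
classifications, see \cite{CN} and \cite{NW}.
\end{enumerate}

When non-semisimple examples exist, the usual strategy is the one that
Garc\'\i a \cite{Ga} follows in dimension $p^3$. One sorts the Hopf algebras by
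their group-like elements and tries to decompose them as extensions or
bosonizations. The difficulty is to exclude what he calls \emph{strange} Hopf
algebras, which offer no such decomposition. It is the same in every dimension:
no Sylow theorem is available to produce a piece of $H$ from a prime divisor of
$\dim H$. We prove such a theorem for a prime that is large compared with its
cofactor.

\begin{theorem}\label{main}
For every $d\geq1$ there is a number $p_0(d)$ with the following property. Let
$H$ be a Hopf algebra of dimension $dp$, where $p>p_0(d)$ is prime.
\begin{enumerate}
\item[(a)] $H$ or $H^*$ has a semisimple Hopf subalgebra whose index divides $d$.
\item[(b)] There are a finite group $\Gamma$ and integral finite tensor categories
$\cC_0$, $\cC_1$, with $|\Gamma|\dim\cC_0=d$, such that $\Rep H$ is Morita
equivalent to a $\Gamma$-extension of $\cC_1$, and $\cC_1$ is Morita equivalent
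to a $\ZZ/(p)$-extension of $\cC_0$.
\end{enumerate}
\end{theorem}

Thus the failure of semisimplicity is already present in a dimension dividing
$d$, and $p$ enters only through a cyclic group. The theorem is deduced from a
categorical statement, which applies for instance to all unimodular quasi-Hopf
algebras.

\begin{theorem}\label{cat}
Let $\cC$ be an integral finite tensor category of dimension $dp$, with $p$ large
in terms of $d$. Assume that the order of its distinguished invertible object is
prime to $p$. Then the center $\cZ(\cC)$ has a fusion subcategory of dimension
divisible by $p$, and the conclusion of Theorem \ref{main}\,(b) holds for $\cC$.
\end{theorem}

In Section \ref{cyc} we collect three lemmas on cyclotomic integers. In Section
\ref{mod} we adapt to non-semisimple categories the congruence theorem of
Sommerh\"auser and Zhu \cite{SZ} and of Ng and Schauenburg \cite{NS}, and the
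Cauchy theorem of Kashina, Sommerh\"auser and Zhu \cite{KSZ}. These are tools,
and the main ideas of their proofs come from those papers.

Section \ref{block} contains the main argument. Starting from the
Frobenius--Perron object and the codegrees of \cite{EGNO2}, we study an analogue
of Brauer's principal block of defect one \cite{Br}. The modified dimensions in
this block are, up to a common factor, inverses of real cyclotomic integers of
bounded size. The modular group yields a linear relation among boundedly many of
them. For large $p$ it lifts to an identity of rational functions, and the value
at infinity forces many modified dimensions to be rational. This produces the
fusion subcategory. Sections \ref{tensor} and \ref{hopf} complete the proofs.

We do not compute $p_0(d)$. The method does not apply when $p^2$ divides the
dimension, so it says nothing about the conjecture of \cite{Ga} itself.

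\subsection{Conventions and Preliminaries}
We refer to \cite{EGNO} for tensor categories. All our data are defined over a
finitely generated field, so we may take $k=\CC$. Dimensions of objects and
categories are Frobenius--Perron dimensions, and we write $|X|$ for that of an
object $X$. We denote by $\Gr$ the Grothendieck ring and by $P_X$ the projective
cover of a simple object $X$. Sums over $X$ run over the simple objects. The
words \emph{bounded} and \emph{large}, and the symbol $O(\,)$, refer to constants
depending only on $d$ (in Section \ref{block}, only on $m$). We always take $p$
large. We fix an embedding $\overline\QQ\to\overline\QQ_p$, with prime $\gp$ and
valuation $v$, $v(p)=1$. Unless stated otherwise, $\equiv$ is congruence modulo
$\gp$.

The eigenvalues of a twist $\theta$ are roots of unity \cite{E}. We write
$\theta_p(X)$ for the $p$-part of the eigenvalue on an indecomposable object $X$.
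We also regard $\theta_p$ as a diagonal operator on $\Gr\otimes\CC$ and on its
dual.

Let $\cD$ be an integral modular category, not necessarily semisimple, of
dimension $M^2$. The partial trace of the monodromy over $X$ is a natural
endomorphism $\mu_X$ of the identity. It acts on a simple projective object $W$
by a scalar $\omega_W(X)$. We use the following facts from
\cite[Sections 3 and 4]{EGNO2}, which build on \cite{GR}.
\begin{enumerate}
\item[(F1)] The map $W\mapsto\omega_W$ is a bijection onto the characters of
$\Gr(\cD)$ that do not vanish on all projective objects. The corresponding local
factors of $\Gr(\cD)\otimes\CC$ are one-dimensional. Put
$E_W=\sum_X\omega_W(X^*)P_X$ and $f_W=\omega_W(E_W)$. Then $f_W\ne0$, and
$\mu_{E_W}$ is $f_W$ times the projection onto the block of $W$.
\item[(F2)] There is a self-dual simple projective object $\St$ with
$\omega_\St(X)=|X|$. If $\nu_W\neq0$ is the modified dimension of $W$, normalized
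by $\nu_\St=1$, then $\omega_W(\St)=|W|/\nu_W$ and $f_W=M^2/\nu_W^2$.
\item[(F3)] The numbers $\omega_W(X)$ and $f_W$ are algebraic integers of absolute
value at most $|X|$ and $M^2$, respectively.
\end{enumerate}
For an automorphism $\sigma$ of $\CC$, define $\sigma W$ by
$\omega_{\sigma W}=\sigma\circ\omega_W$. By (F2), $|\sigma W|=|W|$ and
$\nu_{\sigma W}=\sigma(\nu_W)$.

\section{Cyclotomic integers of bounded size}\label{cyc}

Let $\FF$ be a cyclotomic field unramified at $p$. Let $\xi$ and $\zeta$ be roots
of unity of orders $p^j$ and $p$. Fewer than $p$ distinct powers of $\xi$ are
linearly independent over $\FF$. For a cyclotomic number $\gamma$, let
$\cM(\gamma)$ be the mean of the squared absolute values of its conjugates. If
$\gamma$ is a nonzero algebraic integer, then $\cM(\gamma)\geq1$.

\begin{lemma}[cf.\ \cite{Ca}]\label{sparse}
If $\gamma\in\cO_\FF[\xi]$ and $\cM(\gamma)$ is bounded, then
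$\gamma=\sum_x\gamma_x\xi^x$ with $\gamma_x\in\cO_\FF$ and $\sum_x\cM(\gamma_x)$
bounded. In particular, the number of nonzero terms is bounded.
\end{lemma}

\begin{proof}
The function $\cM$ is additive along $\bigoplus_{0\le r<p^{j-1}}\xi^r\FF(\zeta)$,
so we may assume $\xi=\zeta$. For $\gamma=\sum_{x=0}^{p-1}\gamma_x\zeta^x$ we have
$(p-1)\cM(\gamma)=\sum_{x<y}\cM(\gamma_x-\gamma_y)$. Hence
$\sum_x\cM(\gamma_x-\gamma_y)\le2\cM(\gamma)$ for some $y$. Subtract this
$\gamma_y$ from every coefficient.
\end{proof}

\begin{lemma}[cf.\ \cite{BLR}]\label{rect}
Let $\Omega$ be a subset of bounded size of an abelian $p$-group, and let $n$ be
bounded. There is a map $\lambda:\Omega\to\ZZ$ such that, for integers $n_x$ with
$\sum|n_x|\le n$, we have $\sum n_xx=0$ if and only if $\sum n_x\lambda(x)=0$.
\end{lemma}

\begin{proof}
Let $A$ be the quotient of $\ZZ^\Omega$ by those relations of this size that hold
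in the group. Its torsion subgroup has bounded order, hence order prime to $p$,
so it maps to zero in the group. The finitely many remaining combinations
therefore have infinite order in $A$. Take a homomorphism $A\to\ZZ$ vanishing on
none of them.
\end{proof}

\begin{lemma}\label{infinity}
Let $\gamma_1,\dots,\gamma_n\in\cO_\FF[\xi]$ be real and nonzero, with $n$ and all
$\cM(\gamma_i)$ bounded. If $\sum_ir_i/\gamma_i=0$ with $r_i\in\FF$, then
$\sum_{\gamma_i\in\FF}r_i/\gamma_i=0$.
\end{lemma}

\begin{proof}
Write each $\gamma_i$ as in Lemma \ref{sparse}. Since $\gamma_i$ is real, its set
of exponents is stable under $x\mapsto-x$. The identity
$\sum_ir_i\prod_{l\ne i}\gamma_l=0$ involves boundedly many powers of $\xi$, so it
holds in the group algebra $\FF[\ZZ/(p^j)]$. By Lemma \ref{rect} it lifts to an
identity $\sum_ir_i/\gamma_i(z)=0$, where the $\gamma_i(z)$ are Laurent polynomials
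with symmetric sets of exponents. If $\gamma_i\notin\FF$, then $\gamma_i(z)$ has
positive degree. Let $z\to\infty$.
\end{proof}

\section{Twists and the modular group}\label{mod}

\subsection{Twists and $p$-adic idempotents}

\begin{lemma}\label{rot}
(a) Let $\cA$ be a pivotal finite tensor category, with forgetful functor
$F:\cZ(\cA)\to\cA$. If $X\in\cA$, and $P\in\cZ(\cA)$ is indecomposable with
$\theta_p(P)\ne1$, then $\dim\Hom(FP,X^{\otimes p^n})$ tends to $0$ in $\ZZ_p$.

(b) Let $\cB$ be a braided finite tensor category. Let $\theta$ be a natural
automorphism of the identity whose eigenvalues are roots of unity, such that
$\theta_{X\otimes Y}=(c_{Y,X}c_{X,Y})^i(\theta_X\otimes\theta_Y)$ with $i=1$ or
$i=2$. Then multiplication by any idempotent of $\Gr(\cB)\otimes\ZZ_p$ commutes
with $\theta_p$.
\end{lemma}

\begin{proof}
(a) The rotation operator of \cite[Section 2]{NS} acts on this space, and its
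$p^n$-th power is given by the twist of $P$ or its inverse. So its eigenvalues are
roots of unity of order divisible by $p^{n+1}$. It is defined over a finitely
generated field independent of $n$. Over this field the eigenvalues have degrees
divisible by $p^{n-c}$, for a fixed $c$. Hence $p^{n-c}$ divides the dimension.

(b) Let $Y$, $Y'$ be simple. On $X^{\otimes p^n}\otimes Y$, rotate the copies of
$X$ by $i$ steps around $Y$ and apply $\theta$ to one of them. The $p^n$-th power
of this operator, with the factors $\theta_X$ counted once on each strand, is
$\theta_Y^{-1}\theta_{X^{\otimes p^n}\otimes Y}$. Letting it act on
$\Hom(P_{Y'},-)$, we see as in (a) that $[X^{\otimes p^n}\otimes Y:Y']\to0$ unless
$\theta_p(Y)=\theta_p(Y')$. Finally, an idempotent is the limit of the $X^{p^n}$
for any object $X$ congruent to it modulo $p$.
\end{proof}

\subsection{The space of the torus}
Let $\cD$ be integral and modular of dimension $M^2$. We recall what the
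topological field theory of \cite{DGGPR1,DGGPR2} gives for the torus. The state
space $V$ is spanned by symbols $[P,f]$, with $P$ projective and $f\in\End P$.
They are linear in $f$ and subject to $[P,fg]=[P',gf]$. The symbol $[P,f]$ is a
solid torus with core $P$ and coupon $f$. Gluing on a solid torus with an
arbitrary core $Y$, so as to form $S^2\times S^1$, gives the covector
$\langle Y|:[P,f]\mapsto\Tr(f\,|\Hom(P,Y))$.

The group $SL_2(\ZZ)$ acts projectively on $V$, and $T=\mat1101$ acts by
$[P,f]\mapsto[P,\theta f]$. For a suitable sign in $S=\pm\mat0{-1}10$, the Hopf
link gives
\begin{equation}\label{S}
\langle Y|S[W,\id]=\mathrm{const}\cdot\nu_W\,\omega_W(Y)
\end{equation}
for all simple projective $W$.

A curve of primitive slope $(a,c)$, coloured by $X$ and framed by the surface,
defines an operator $O_{a,c}(X)$, and $gO_{a,c}(X)g^{-1}=O_{g(a,c)}(X)$. The
meridian $O_{1,0}(X)$ is composition with $\mu_X$, and the longitude $O_{0,1}(X)$
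is tensoring with $X$. If $c>0$, and $X$ or $Y$ is projective, then this curve
drawn around a core $Y$ gives the vector
\begin{equation}\label{curve}
[X^{\otimes c}\otimes Y,\delta^a],\qquad
\delta^c=\theta_{X^{\otimes c}\otimes Y}\circ(\id\otimes\theta_Y^{-1}),
\end{equation}
where $\delta$ rotates the copies of $X$ by one step around $Y$. Other orientation
conventions replace $X$ by $X^*$ or $\theta$ by $\theta^{-1}$, which does not
affect what follows. Let $N$ be the order of the semisimple part of $\theta$.

\begin{proposition}\label{cauchy}
If $p$ divides $M^2$, then $p$ divides $N$.
\end{proposition}

\begin{proof}
Let $R=\bigoplus_XP_X^{\oplus|X|}$, so that $R\otimes R\simeq R^{\oplus M^2}$. Let
$\mathfrak n$ be the logarithm of the unipotent part of $\theta$. If $P$ is
projective and $f\in\End Y$ is nilpotent, then
\begin{equation}\label{nil}
[Y\otimes P,f\otimes\id]=0,
\end{equation}
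because tensoring with $P$ splits the filtration of $Y$ by the kernels of the
powers of $f$.

\claim{1} $[R,\mathfrak n]=0$.

Let $\tau$ be a linear form on $V$ vanishing on all $[P,\id]$. On $\End P$ it is a
character of Lie algebras that vanishes on a Levi subalgebra. So it integrates to
a homomorphism $\operatorname{Aut}P\to(\CC,+)$, which sends an automorphism to
$\tau$ of the logarithm of its unipotent part. By the lantern relation, the twist
of $R^{\otimes3}$ is a product of conjugates of automorphisms $f\otimes\id_R$.
These are sent to $0$, by (\ref{nil}). Hence $[R,\mathfrak n]$ is a combination of
the $[P,\id]$. It is killed by all $\langle Y|$, so it is zero.

\smallbreak
By Claim 1 and (\ref{nil}), $O_{0,1}(R)$ commutes with $T^N$. Conjugating, we find
that $O_{1,c}(R)$ depends only on $c$ modulo $N$.

Suppose that $p\nmid N$, and choose $c=p^n>1$ congruent to $1$ modulo $N$.
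Consider the link in $S^2\times S^1$ formed by curves of slopes $(1,c)$ and $(1,1)$
on parallel tori, both coloured by $R$. Either curve, with the solid torus on its
side, is a vector of $V$ on which the other curve acts. So we may give either
curve the slope of the other without changing the invariant of the link. By
(\ref{curve}), this gives
\[
M^2\Tr(\delta\,|\Hom(R^{\otimes c},\one))=M^2\Tr(\theta\,|\Hom(R,\one))=M^2 .
\]
But $\delta^c=1$ on the first space, so the first trace is congruent to the
dimension $M^{2(c-1)}\equiv0$. This is a contradiction.
\end{proof}

Let $\overline V$ be the quotient of $V$ by the common kernel of the $\langle P|$
with $P$ projective. This kernel is the radical of the gluing form on $V$, so
$SL_2(\ZZ)$ and the curve operators act on $\overline V$. The classes $[P,\id]$
span $\overline V$ and give it a rational structure, and $T^N=1$ on it. We write
$W$ for $[W,\id]$. Let $\cV\subseteq\overline V$ be generated from $\St$ by the
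curve operators. By (\ref{S}), $S\St$ is a multiple of $[R,\id]$, which lies in
$\cV$. Hence $\cV$ is stable under $SL_2(\ZZ)$, and by (F1) it contains all simple
projective objects.

\begin{proposition}\label{cong}
There is a multiple $p^jN''$ of $N$, with $j\geq1$ and $p\nmid N''$, such that the
projective action on $\cV$ factors through $SL_2(\ZZ/(p^jN''))$. On the factor
$G=SL_2(\ZZ/(p^j))$ it lifts uniquely to a linear action. Put
$\FF=\QQ(e^{2\pi i/N''})$. For $u\in(\ZZ/(p^j))^\times$, let $\sigma_u$ fix $\FF$
and raise $p^j$-th roots of unity to the power $u$, and put
$h_u=\diag(u^{-1},u)\in G$. Then:
\begin{enumerate}
\item[(a)] The $\omega_W$ take values in $\FF(\xi)$, and
$\overline{\omega_W(X)}=\omega_W(X^*)$.
\item[(b)] The action of $G$ is defined over $\QQ(\xi)$, and $w=\mat0{-1}10\in G$
satisfies $\sigma_u(w)=wh_u$.
\item[(c)] $h_uW=\lambda_u\,\sigma_uW$, with a scalar $\lambda_u$ independent of $W$.
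\item[(d)] The element $T\in G$ acts as $\theta_p/\theta_p(\St)$. If $\epsilon\ne1$
is a value of this function on simple objects, then there are at least $(p-1)/2$
values $\epsilon^{u^2}$, and they all give the same sum $\sum|X||P_X|$ over the
corresponding $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $c>0$, the matrix entries of $O_{a,c}(X)$ on $\overline V$ are traces of
$\delta^a$, and the eigenvalues of $\delta$ are roots of unity. So an automorphism
$\sigma$ raising roots of unity to the power $u$ satisfies
\begin{equation}\label{gal}
\sigma(O_{a,c}(X))=O_{ua,c}(X).
\end{equation}
All these entries lie in one finitely generated field, hence in
$\QQ(e^{2\pi i/N'})$ for some multiple $N'=p^jN''$ of $pN$. By (\ref{gal}),
$O_{a,c}(X)$ depends only on $a$ modulo $N'$ when $c>0$ is fixed.

Next, $\mat10{N'}1$ acts as a scalar. So if $\mat abc{a'}\in SL_2(\ZZ)$, we may add
any multiple of $N'(b,a')$ to the slope $(a,c)$. Given two slopes that are
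congruent modulo $N'$, choose their two entries $a'$ coprime, by Dirichlet's
theorem. We can then make their second coordinates equal and positive. Hence
$O_{a,c}(X)$ depends only on $(a,c)$ modulo $N'$, and (\ref{gal}) holds for all
slopes. The case of the meridian gives (a).

A matrix congruent to $1$ modulo $N'$ now commutes with all curve operators. By
(F1) it preserves the line of $\St$, so it is a scalar on $\cV$. The group $G$ is
perfect with trivial Schur multiplier \cite{Be}, which gives the lift. In the same
way, (\ref{gal}) shows that $\sigma(g)$ is proportional to
$\diag(u,1)\,g\diag(u,1)^{-1}$ on $\cV$. For $g\in G$ they are equal, by uniqueness
of the lift. This gives (b). It also shows that $\sigma_u(S)$ is proportional to
$Sh_u$, and comparing with (\ref{S}) gives (c).

Finally, $T\in G$ acts as a multiple of $\theta_p$, and $h_u^{-1}Th_u=T^{u^2}$.
Since $h_u$ preserves the line of $\St$, the element $T$ fixes $\St$. Put
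$U=S^{-1}TS=\mat10{-1}1\in G$. By (\ref{S}),
\[
\langle\St|U^l\St=M^{-2}\sum_X|X||P_X|\,(\theta_p(X)/\theta_p(\St))^l .
\]
Since $h_u$ commutes with $\mu_R$, this is unchanged under $l\mapsto lu^2$. This
proves (d).
\end{proof}

\section{Centers of dimension $p^2m^2$}\label{block}

\begin{theorem}\label{core}
Let $\cA$ be an integral pivotal finite tensor category of dimension $M=pm$, with
$p$ large in terms of $m$. Suppose that $\cD=\cZ(\cA)$ has a ribbon structure. Then
$\cD$ has a fusion subcategory of dimension divisible by $p$.
\end{theorem}

The proof takes up this section. We may assume that the group of invertible
objects of $\cD$ has order prime to $p$. The twists coming from the pivotal
structure of $\cA$ differ from the ribbon twist by monodromies with invertible
objects \cite[Lemma 5.1]{EGNO2}. So they all have the same $\theta_p$. Put
$s=|\St|$ and $\gamma_W=m/\nu_W$. By (F2),
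\begin{equation}\label{gamma}
f_W=p^2\gamma_W^2,\qquad \omega_W(\St)=|W|\gamma_W/m .
\end{equation}
By (F3) and Proposition \ref{cong}\,(a), all conjugates of $\gamma_W$ lie in
$[-m,m]$. From now on $T$, $U$, $w$ and $h_u$ denote elements of $G$.

\subsection{The principal block}

\begin{lemma}\label{small}
If there are $(p-1)/2$ simple objects of bounded dimension with distinct twists,
then $s<p/2$.
\end{lemma}

\begin{proof}
Suppose that $s\ge p/2$, and let $X$ be one of these objects. If $P_Y$ is a summand
of $\St\otimes X$, then $\St$ is a composition factor of $Y\otimes X^*$, so
$|Y|\geq s/|X|$. There are boundedly many such $Y$, and they occur with bounded
multiplicity. So the objects $\St\otimes X$ fall into boundedly many isomorphism
classes. But the modified trace of the twist of $\St\otimes X$ is
$\theta_\St\theta_X|X|$, which determines $\theta_X$. This is a contradiction.
\end{proof}

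\begin{lemma}\label{proj}
Some projective object of $\cD$ has dimension prime to $p$.
\end{lemma}

\begin{proof}
By Propositions \ref{cauchy} and \ref{cong}\,(d), there are $(p-1)/2$ simple
objects $X$ with distinct twists and $|X||P_X|\le2M^2/(p-1)$. If $p$ divided the
dimension of every projective object, then these $|X|$ would be bounded and $p$
would divide $s$. This contradicts Lemma \ref{small}.
\end{proof}

Let $B$ be the set of simple projective $W$ with $\omega_W(X)\equiv|X|$ for all
$X$. Let $\cE\subseteq\cV$ be its span, with $B$ as an orthonormal basis. Let
$\mathbf e$ be the idempotent of the local factor of $\Gr(\cD)\otimes\ZZ_p$ that
supports the dimension character. By Lemma \ref{proj} and (F1), the map
\[
\varphi:W\longmapsto\nu_W\omega_W
\]
identifies $\cE$ with the space of linear forms on $\Gr(\cD)$ supported on this
factor. By Lemma \ref{rot}\,(b) and (\ref{S}), $\cE$ is stable under $U$, and
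$\varphi$ turns $U$ into multiplication by $\theta_p/\theta_p(\St)$. So $\cE$ is a
$G$-module.

For the Hermitian form
$(\psi,\psi')=\sum_{X,Y}[P_X:Y]\psi(X)\overline{\psi'(Y)}$, the forms
$\nu_W\omega_W$ are orthogonal of square length $M^2$. Multiplication by $\theta_p$
preserves this form. Hence $G$ acts unitarily on $\cE$.

\begin{proposition}\label{neighbour}
There are $Z\in B$ and $\kappa=\pm1$ with the following properties, where
$Z^{(1)},\dots,Z^{(t)}$ are the distinct objects $\sigma_uZ$.
\begin{enumerate}
\item[(a)] $\theta_p(\St)=\theta_p(Z^{(i)})=1$, and $G$ fixes
$\St+\kappa\sum_iZ^{(i)}$.
\item[(b)] $t$ divides $p-1$, and $p\nmid s$.
\item[(c)] $\kappa\gamma_Z\equiv-tm$, but $\kappa\gamma_Z\ne-tm$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A=\Gr(\cA)\otimes\ZZ_p$. Let $K$ be the free $\ZZ_p$-module on the
indecomposable projective objects of $\cA$, and let $c:K\to A$ be the Cartan map.
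Put $\tau(P)=\dim\Hom(P,\one)$. Since $\cA$ is pivotal, $\tau(Px)=\tau(xP)$. This
pairing identifies $K$ with the dual bimodule of $A$, and $\{P_{X^*}\}$, $\{X\}$
are dual bases.

Choose a primitive idempotent $\eps\in A$ of dimension $1$. We may assume that
$\eps=\lim X_0^{p^n}$ for an object $X_0$. The ring $\Lambda=\eps A\eps$ is local,
with residue field of order $p$. The image of $c:\eps K\eps\to\Lambda$ is an ideal
containing a unit, by Lemma \ref{proj}. So this map is bijective. Put
$Q=c^{-1}(\eps)$. Then $\lambda(x)=\tau(Qx)$ is a trace for which $\Lambda$ is
self-dual.

\claim{1} $\Lambda\otimes\QQ=\QQ_p\times L$, where $L$ is a totally ramified field
extension of some degree $t$, and $\lambda(x)=|x|/M+\Tr_{L/\QQ_p}(x/f)$. Here
$v(f)=v(\mathfrak d)+1/t$, where $\mathfrak d$ is the different of $L$.

The element $e_0=M^{-1}\sum_X|X|c(P_X)$ is the central idempotent of the dimension
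character, and $\lambda(e_0)=1/M$. Put $\Lambda'=(1-e_0)\Lambda$ and
$J=\Lambda\cap\Lambda'$. By self-duality, $J$ is the dual lattice of $\Lambda'$,
and $\Lambda'/J\simeq\ZZ_p/M\ZZ_p$. So $J$ is the radical of $\Lambda'$, and
$xJ\subseteq J$ implies $x\in\Lambda'$.

Take $x\notin\Lambda'$ with $xJ\subseteq\Lambda'$. The right ideal $xJ$ is not
contained in $J$, so it is $\Lambda'$. Thus $J=\pi\Lambda'$ with $\pi=x^{-1}$, and
$\Lambda'=\ZZ_p[\pi]$ is a discrete valuation ring. The formula for $v(f)$ says
that $J$ is dual to $\Lambda'$. This proves the claim.

\smallbreak
Let $\chi_1,\dots,\chi_t$ be the characters of $\Lambda$ given by the embeddings of
$L$. Let $e_i$ be their idempotents, and put $f_i=\chi_i(f)$. Then
$\omega_i(Y)=\chi_i(\eps FY)$ is a character of $\Gr(\cD)$ congruent to the
dimension.

\claim{2} The $\omega_i$ belong to distinct objects $Z^{(i)}\in B$, and
$f_{Z^{(i)}}=f_i^2$. Moreover, $f_i\ne-tM$.

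Let $I$ be the left adjoint of $F$. By adjunction,
$E_i:=\sum_Y\omega_i(Y^*)P_Y=I(f_ie_iQ)$. The object $FI(y)$ is the coend
$\int^XX^*\otimes y\otimes X$. Its class is $\sum_Xc(P_{X^*})yX$, up to a factor
$D^{\pm1}$, where $D$ is the distinguished invertible object of $\cA$. By Radford's
isomorphism and pivotality, $D$ lifts to $\cD$. So it is central of order prime to
$p$, and $D\eps=\eps$. The dual bases above project to dual bases of $\Lambda$ for
$\lambda$. Therefore $\eps FI(e_i)\eps=f_ie_i$, and
$\omega_l(E_i)=\delta_{il}f_i^2$. Now apply (F1).

By Schur's lemma, $\sum_Xc(P_{X^*})\otimes X$ acts on the tensor square of the
simple module $\rho$ corresponding to $\chi_i$ as a multiple of the flip.
Compressing by $\eps$ shows that the multiple is $f_i$. So $f_i\dim\rho$ is an
eigenvalue of $\bigoplus_XP_{X^*}\otimes X$. This object has dimension $M$ and has
$\one$ as a composition factor, so it has no real eigenvalue $\le-M$. This proves
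the claim.

\smallbreak
Put $Z=Z^{(1)}$ and define $\kappa$ by $f_1=\kappa p\gamma_Z$. The values of
$\omega_Z$ generate $\chi_1(L)$. Hence $L$ is abelian over $\QQ_p$, and the
$Z^{(i)}$ form one orbit of the inertia group $\{\sigma_u\}$.

\claim{3} Statement (a) holds.

Let $\mathbb A\in\cD$ represent the functor $\Hom(F-,\one)$; on it $\theta_p=1$. By
\cite{Sh1}, the internal character embeds the algebra $\Gr(\cA)\otimes\CC$ in
$\End\mathbb A$, and $FY$ acts by the partial trace of the monodromy over $Y$. So
each $\omega_i$, and also the dimension character, is the central character of a
composition factor of $\mathbb A$, for the pivotal structure coming from $\cA$.
Passing to the ribbon structure tensors this factor with an invertible object. By
(F1), the result is $Z^{(i)}$, respectively $\St$, up to duality. Hence
$\theta_p=1$ on these objects.

Now let $\Psi(Y)=\lambda(\eps FY)$, so that
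$M\Psi=\varphi(\St+\kappa\sum_iZ^{(i)})$. If $P$ is indecomposable projective and
$\theta_p(P)\ne1$, then
\[
\Psi(P)=\tau(\eps\,FP)=\lim\dim\Hom(X_0^{\otimes p^n}\otimes FP,\one)=0
\]
by Lemma \ref{rot}\,(a). So $\theta_p\Psi-\Psi\in\varphi(\cE)$ vanishes on all
projective objects, and is zero by (F1). Our vector is thus fixed by $T$ and $U$,
which generate $G$.

\claim{4} Statements (b) and (c) hold.

If $p\nmid t$, then $t\mid p-1$ and $v(f)=1$, and $\lambda(\eps)\in\ZZ_p$ gives
$\kappa\gamma_Z\equiv-tm$. Equality is excluded by Claim 2.

Suppose that $p$ divides $|Z|$. Then $Z$ has at most $m^2$ Galois conjugates. So
$t\le m^2$, and $\kappa\gamma_Z+tm$ is a nonzero algebraic number of bounded degree
with bounded conjugates. Applying the case $p\nmid t$, we will get a contradiction
from its norm once we know that $\gamma_Z$ is integral at every prime above $p$.

To see this, we show that $B$ does not depend on $\gp$. By (a), $\lambda_u=1$ in
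Proposition \ref{cong}\,(c). So the matrix entries of $w$ satisfy
$\sigma_u(w_{Y,W})=w_{Y,\sigma_uW}$. As $w$ is unitary and
$\overline w=wh_{-1}=w^{-1}$, this matrix is symmetric. The number
$f_Ww_{Y,W}^2$ is the entry $(Y,\sigma_{-1}Y)$ of the curve operator
$w\mu_{E_W}w^{-1}$. By (\ref{curve}) it has the form $\sum_X\omega_W(X^*)n_X$, with
algebraic integers $n_X$ independent of $W$. So for $Y,W\in B$,
\begin{equation}\label{entries}
p\gamma_Ww_{Y,W}\ \text{is an algebraic integer, and}\quad
f_Ww_{Y,W}^2\equiv M^2w_{Y,\St}^2 .
\end{equation}
By Proposition \ref{cauchy}, $U$ does not fix $\St$. So $w_{Y,\St}\ne0$ for some
$Y\in B$ with $\theta_p(Y)\ne1$. This entry is rational, and it is the same for the
at least $(p-1)/2$ objects $\sigma_uY$. Hence $Mw_{Y,\St}$ is a nonzero integer of
size $O(\sqrt p)$, and is prime to $p$. By (\ref{entries}), $w_{Y,W}\ne0$ for all
$W\in B$. So $B$ is the smallest set of simple projective objects that contains
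$\St$ and has $G$-stable span. This does not depend on $\gp$.

Consequently $f_Z$ is a non-unit at every prime above $p$. The field
$\QQ(\omega_Z)$ has ramification index $t$ at each of them. We use this together
with (a), which gives $w_{Y,\St}=-\kappa\sum_iw_{Y,Z^{(i)}}$. The left side has
valuation $-1$ at every prime above $p$. By (\ref{entries}), at every such prime
some $\gamma_{Z^{(i)}}$ is integral, and then so is $\gamma_Z$, because the
$\sigma_u$ fix these primes. Hence $\gamma_Z$ is an algebraic integer, whether or
not $p$ divides $|Z|$. If $p$ divides $|Z|$, the norm of $\kappa\gamma_Z+tm$ is
therefore a bounded nonzero integer divisible by $p$. So $p\nmid|Z|$.

Suppose that $p\mid t$. By the conductor-discriminant formula,
$v(\mathfrak d)\ge2(1-1/p)$, so $v(\gamma_Z^2)\geq1$. The degree of
$\QQ(\omega_Z)$ is at most the rank of $\Gr(\cA)$, which is at most $M\le mt$.
Taking the norm of $\gamma_Z^2$ gives $p^t\le m^{2mt}$, which is false. So
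$p\nmid t$, and (c) holds. Finally $s\equiv\omega_Z(\St)\not\equiv0$, by
(\ref{gamma}).
\end{proof}

We keep from this proof the formula $h_uW=\sigma_uW$, the statement
(\ref{entries}), and the fact that $B$ does not depend on $\gp$.

\begin{lemma}\label{arith}
(a) If $W\in B$, then $p\nmid|W|$ and $\gamma_W$ is an algebraic integer.

(b) The number $e=(p-1)/t$ is bounded.
\end{lemma}

\begin{proof}
(a) We have $f_W\equiv M^2\equiv0$ and $\omega_W(\St)\equiv s\not\equiv0$. By
(\ref{gamma}), $0<v(f_W)=2-2v(|W|)$. So $p\nmid|W|$, and (\ref{gamma}) shows that
$\gamma_W$ is integral.

(b) The number $\gamma_Z\in\FF(\zeta)$ is fixed by a subgroup of order $e$ of
$(\ZZ/(p))^\times$. If $\gamma_Z\notin\FF$, then $e$ is bounded by Lemma
\ref{sparse}. Otherwise $\gamma_Z$ is congruent to $ms/|Z|$ modulo every prime of
$\FF$ above $p$, hence modulo $p$. Its conjugates then differ by multiples of $p$
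and lie in $[-m,m]$, so $\gamma_Z\in\ZZ$. By Proposition \ref{neighbour}\,(c),
$e\kappa\gamma_Z-m=np$ for an integer $n$. Here $|n|\le m$, and $e$ divides $n+m$.
If $e>2m$, then $n=-m$ and $\kappa\gamma_Z=-tm$, which is excluded.
\end{proof}

\subsection{A short relation between modified dimensions}
For $k\in(\ZZ/(p))^\times$ put $Z_k=\sigma_kZ$, and let $\mathbf z=\sum_kZ_k$. Let
$\cE_1$ be the span of the differences $Z_k-Z_l$. Let $\Pi_\epsilon$ be the
projection of $\cE$ onto the $\epsilon$-eigenspace of $T$.

\begin{lemma}\label{norm}
For $z\in\cE_1$ and every $\epsilon$ we have
$\|\Pi_\epsilon wz\|^2\le2\|z\|^2/p$. Consequently, $s<p/2$.
\end{lemma}

\begin{proof}
We have $\|\Pi_\epsilon wz\|^2=p^{-j}\sum_{l\bmod p^j}\epsilon^{-l}(U^lz,z)$. The
terms with $p\mid l$ contribute at most $\|z\|^2/p$. For the others,
$U^l=T^{-1/l}wh_{-1/l}T^{-1/l}$. So they contribute $(\Pi_1wA_\epsilon z,z)$, where
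$A_\epsilon=p^{-j}\sum_{p\nmid l}\epsilon^{-l}h_{-1/l}$. On $\cE_1$ the $h_u$ act
through nontrivial characters of $(\ZZ/(p))^\times$. Hence $A_1=0$ there, and
$\|A_\epsilon\|\le p^{-1/2}$ by the size of Gauss sums. The case $\epsilon=1$ gives
$\|\Pi_1wz\|\le p^{-1/2}\|z\|$, and the general case follows from it.

Sum over an orthonormal basis of $\cE_1$. If $n$ is the number of $W\in B$ with
$\theta_p(W)\ne1$, we get $t-1\le(t-1)/p+2n/p$. So $n\geq(t-1)(p-1)/2$. As $e$ is
bounded and $\sum|W|^2\le M^2$, one of these $W$ has bounded dimension. Apply Lemma
\ref{small} to the objects $\sigma_uW$, for which
$\theta_p(\sigma_uW)=\theta_p(W)^{u^2}$.
\end{proof}

Define a linear form $\ell$ on $\cE$ by $\ell(W)=1/\gamma_W$. Thus
$\ell(x)=\varphi(x)(\one)/m$. Since $\theta_\one=1$, it is invariant under $U$.

By Lemma \ref{sparse}, for a suitable integer $a$ we can write
\[
\beta:=\zeta^a(1-\zeta)\gamma_Z=\sum_{x\bmod p}\beta_x\zeta^x ,
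\]
with $\beta_x\in\cO_\FF$, $\sum\cM(\beta_x)$ bounded, $\sum\beta_x=0$ and
$\beta_0\ne0$. Put $z_\beta=\sum_k\sigma_k(\beta)Z_k$.

\begin{proposition}\label{relation}
The vector
\[
r=(\Pi_\zeta-\Pi_1)wz_\beta+\beta_0\mathbf z-\sum_{x\ne0}\beta_xZ_{1/x}
\]
satisfies $\ell(r)=0$. Its coordinates $r_W$ lie in $\cO_\FF$, and boundedly many
of them are nonzero.
\end{proposition}

\begin{proof}
For $x\ne0$ put $z_x=\sum_k(\zeta^{kx}-1)Z_k$ and
$r_x=(\Pi_\zeta-\Pi_1)wz_x-\mathbf z-Z_{1/x}$. Then $r=\sum_{x\ne0}\beta_xr_x$. For
$p\nmid l$ we have $T^lw=U^{-1/l}h_{1/l}T^{-1/l}$, so
$\ell(T^lwZ_k)=\ell(Z_{k/l})$. Therefore
\begin{align*}
\ell\bigl((\Pi_\zeta-\Pi_1)wz_x\bigr)
&=\frac1p\sum_{y\ne0}\ell(Z_y)\sum_{l\bmod p}(\zeta^{-l}-1)(\zeta^{lyx}-1)\\
&=\ell(Z_{1/x})+\ell(\mathbf z).
\end{align*}
So $\ell(r_x)=0$.

Next, $z_x=z_x'-\frac p{p-1}\mathbf z$, where $z'_x\in\cE_1$, and both $z_x'$ and
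$\mathbf z$ have length $O(\sqrt p)$. By Lemma \ref{norm},
$(\Pi_\zeta-\Pi_1)wz'_x$ has bounded length. By Proposition \ref{neighbour}\,(a),
$\|w\mathbf z-\mathbf z\|\le2e$. Hence $r_x=\mathbf z/(p-1)+O(1)$ has bounded
length.

The coordinates of $r_x$ are rational, by Proposition \ref{cong}\,(b). So
$\sum_W\cM(r_W)$ is bounded. It remains to prove integrality. The coordinate of
$wz_\beta$ at $Y$ is $\Tr_{\FF(\zeta)/\FF}(\beta w_{Y,Z})$. By (\ref{entries}),
$\beta w_{Y,Z}\in p^{-1}(1-\zeta)\cO_\FF[\zeta]$, so this trace lies in $\cO_\FF$.
\end{proof}

\subsection{Proof of Theorem \ref{core}}
Let $\cS$ be the tensor subcategory generated by $\St$, and let $\cS'$ be its
centralizer. For $X\in\cS'$, the quantum dimension of $X$ equals
$\omega_\St(X)=|X|$. So the projective objects of $\cS'$ have nonzero quantum
dimension, and $\cS'$ is a fusion category. Also $\dim\cS\dim\cS'=M^2$, by
\cite{Sh2}. We assume that $p\nmid\dim\cS'$, so that $\dim\cS'\le m^2$, and derive
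a contradiction.

Let $\Sigma$ be the set of simple projective $W$ with $\omega_W(\St)=s$. For simple
$X$, put $\Phi(X)=|X|$ if $X\in\cS$, and $\Phi(X)=0$ otherwise.

\claim{1} $\Phi=\dim\cS\cdot\sum_{W\in\Sigma}\omega_W/f_W$, and $\Sigma$ has at
most $m^2$ elements.

The subcategory $\cS$ is closed under projective covers in $\cD$. If
$X\otimes\St$ has a composition factor $Y\in\cS$, then $X$ is a quotient of
$P_Y\otimes\St$, so $X\in\cS$. Hence $\Phi(\St\cdot x)=s\Phi(x)$ for all $x$. By
(F1), $\Phi$ is a combination of the $\omega_W$ with $W\in\Sigma$. By (F3), each of
these agrees with the dimension on $\cS$. So $(\Phi,\omega_W)=\dim\cS$, which gives
the formula. Now evaluate at $\one$ and use $0<f_W\le M^2$.

\smallbreak
The set $\Sigma_0=\Sigma\cap B$ is stable under the $\sigma_u$ and has bounded
size. So it contains no $Z_k$, and $\theta_p=1$ on it. For $W\in\Sigma_0$, the
number $\gamma_W=ms/|W|$ is an integer between $1$ and $m$. Hence
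$y=\sum_{W\in\Sigma_0}W/\gamma_W$ is fixed by $T$ and by all $h_u$.

\claim{2} $(U\St,y)=(\St,y)$.

Let $W\in B$ with $\gamma_W\in\FF$. Then $\omega_W(\St)-s$ lies in every prime of
$\FF$ above $p$, so it is divisible by $p$. Its conjugates have absolute value at
most $2s<p$, by Lemma \ref{norm}. So it is zero, and $W\in\Sigma_0$.

Lemma \ref{infinity} and Proposition \ref{relation} now give
\[
0=\sum_{W\in\Sigma_0}r_W/\gamma_W=-(wz_\beta,y)=-p\beta_0\,(wZ,y).
\]
Here we used that $(wZ_k,y)$ does not depend on $k$. So $(wZ_k,y)=0$ for all $k$.
Proposition \ref{neighbour}\,(a) then gives $(w\St,y)=(\St,y)$. The claim follows,
since $U=T^{-1}wh_{-1}T^{-1}$.

\smallbreak
By Claim 1, $\varphi(y)$ is a positive multiple of $\Phi(\mathbf e\,\cdot\,)$, and
the remaining part of $\Phi$ is orthogonal to $\varphi(\cE)$. So Claim 2 says that
\[
\sum_{X\in\cS}(\theta_p(X)-1)|X||P_X|=0 .
\]
Hence $\theta_p=1$ on $\cS$. Take $X\in B$ with $\theta_p(X)\ne1$. By Lemma
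\ref{rot}\,(b), $\Phi(\mathbf eX)=0$. Thus
\[
0=\sum_{W\in\Sigma_0}\omega_W(X)\gamma_W^{-2}
\equiv|X|\sum_{W\in\Sigma_0}\gamma_W^{-2}.
\]
The last sum is a positive rational number with bounded numerator and denominator,
and $p\nmid|X|$. This is the contradiction we wanted. \qed

\section{Tensor categories of dimension $dp$}\label{tensor}

A braided finite tensor category $\cB$ has a largest fusion subcategory
$\cB_{ss}$. Indeed, two fusion subcategories generate a quotient of their Deligne
product. We use three simple facts.
\begin{enumerate}
\item[(G1)] $(\cB_1\boxtimes\cB_2)_{ss}=(\cB_1)_{ss}\boxtimes(\cB_2)_{ss}$. Indeed,
if all tensor powers of $X\boxtimes Y\neq0$ are semisimple, so are those of $X$ and
of $Y$.
\item[(G2)] Let $\Rep\Gamma\subseteq\cB$ be Tannakian, and let $\cB^0$ be the
de-equivariantization of its centralizer. Then $\dim\cB^0_{ss}$ divides
$\dim\cB_{ss}$, since $\cB^0_{ss}$ is $\Gamma$-stable. If $\Gamma$ is cyclic of
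order prime to $p$, these numbers have the same $p$-part, since the centralizer is
the neutral component of a $\Gamma$-grading.
\item[(G3)] If moreover $\cB=\cZ(\cC)$, then $\cC$ is Morita equivalent to a
$\Gamma$-extension of a category $\cC_1$ with $\cZ(\cC_1)\simeq\cB^0$; compare
\cite{ENO}. Indeed, take the dual of $\cC$ with respect to an indecomposable factor
of the separable algebra $F(k^\Gamma)$. Its forgetful functor sends $\Rep\Gamma$ to
multiples of $\one$, which defines the grading.
\end{enumerate}

\begin{proposition}\label{fusion}
For $\cC$ as in Theorem \ref{cat}, $p$ divides $\dim\cZ(\cC)_{ss}$.
\end{proposition}

\begin{proof}
The order of the distinguished invertible object $D$ divides $d$. The double dual
functor defines an action of $\ZZ/(2\ord D)$ on $\cC$, whose equivariantization
$\widetilde\cC$ is pivotal \cite[Section 2]{EN}. By (G2) it suffices to treat
$\widetilde\cC$. We may assume that $\cZ(\widetilde\cC)$ has no invertible object
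of order $p$. We now modify $\widetilde\cC$ so that its center becomes ribbon.

Let $\theta$ be the twist of $\cZ(\widetilde\cC)$. The tensor automorphism
$(\theta_{X^*})^*\theta_X^{-1}$ is the monodromy with an invertible object $z$, of
bounded order. The Frobenius--Perron object $Q_0$ of this pivotal category
satisfies $Q_0^*\simeq z\otimes Q_0$ \cite[Section 4]{EGNO2}. Since
$\theta_{z\otimes Q_0}=\theta_z\theta_{Q_0^*}$, we get $\theta_z=1$. So the pivotal
structure acts on $z$ by the scalar $c_{z,z}^{-1}$. Choose $\lambda$ and $\mu$ with
$\lambda^2=c_{z,z}^{-1}$ and $\mu^2=\lambda^{-1}$.

Put $n=4\ord z$. Give $\Vect_{\ZZ/(n)}$ the pivotal structure $a\mapsto\lambda^a$.
Write the simple objects of its center as pairs $(a,\epsilon)$ with $\epsilon^n=1$.
The object $z^{-1}\boxtimes(2,\lambda)$ has trivial self-braiding and trivial
pivotal structure. It has order $n/2$, and so does its underlying object. Let $\cA$
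be the de-equivariantization of $\widetilde\cC\boxtimes\Vect_{\ZZ/(n)}$ by this
object. It is integral and pivotal, of dimension $2\dim\widetilde\cC$. Its center
is the de-equivariantized centralizer \cite{Sc}.

In $\cZ(\cA)$, the automorphism $(\theta_{X^*})^*\theta_X^{-1}$ is the monodromy
with
\[
z\boxtimes(0,\lambda^{-2})\simeq\one\boxtimes(2,\lambda^{-1})=b^{\otimes2},
\qquad b=\one\boxtimes(1,\mu).
\]
The object $b$ does lie in the centralizer, because $\lambda\mu^2=1$. Multiplying
$\theta$ by the monodromy with $b$ gives a ribbon twist. So Theorem \ref{core}
applies to $\cA$, and we conclude by (G2) and (G1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{cat}]
Let $p^a$ be the $p$-part of $\dim\cZ(\cC)_{ss}$. By Proposition \ref{fusion},
$a\in\{1,2\}$. The dimensions of the simple objects of $\cZ(\cC)_{ss}$ divide
$d^2p^2$, by \cite{EG}. Those prime to $p$ are therefore bounded, so the
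corresponding objects span a fusion subcategory $\cT$. Its dimension again has
$p$-part $p^a$. Let $\Rep\Gamma$ be the largest Tannakian subcategory of the
M\"uger center of $\cT$, and take $\cC_1$ as in (G3).

If $p$ divides $|\Gamma|$, then $\Gamma$ has a normal subgroup of order $p$, since
$|\Gamma|$ divides $dp$ and $p>d$. This gives the required two extensions.

Suppose that $p\nmid|\Gamma|$. By (G3), it is enough to find
$\Rep\ZZ/(p)$ in $\cZ(\cC_1)$. Let $\cT_1\subseteq\cZ(\cC_1)$ be the
de-equivariantization of $\cT$. Its M\"uger center has dimension $c\le2$, and its
simple objects have dimensions prime to $p$. Let $n$ be the number of its
invertible objects.

We show that $p^a$ divides $n$, by Burnside's argument as in \cite{BP}. The
characters of $\Gr(\cT_1)$ that are trivial on the M\"uger center are the
$\psi_Y(X)=S_{X,Y}/|Y|$. For each $Y$, the mean of the $|\psi_X(Y)|^2$ with weights
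$|X|^2$ is $1$, and their product with these exponents is an integer. If $|Y|>1$,
the inequality of arithmetic and geometric means forces $S_{X,Y}=0$ for some $X$.
Let $x$ be the product of $(\prod_XX)^n$ with the sum of the simple objects of the
M\"uger center. Then every character vanishes on $x$, except for the $n/c$
characters $\psi_Y$ with $Y$ invertible, which take the value $|x|$. So the
multiplicity of $\one$ in $x$ is $n|x|/(c\dim\cT_1)$. Hence $p^a\mid n$.

Let $\mathcal P\subseteq\cT_1$ be the pointed subcategory of dimension $p^a$. If
$a=2$, then some invertible object of order $p$ is sent to $\one$ in $\cC_1$,
because $p^2\nmid\dim\cC_1$. This object generates $\Rep\ZZ/(p)$. If $a=1$, then
$\mathcal P$ is Tannakian or nondegenerate. In the second case
$\cZ(\cC_1)=\mathcal P\boxtimes\cB$, where $\cB$ is nondegenerate, hence
unimodular, and $\dim\cB=pd'$ with $d'\le d^2$. We have
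$\cZ(\cB)=\cB\boxtimes\cB^{\mathrm{rev}}$, so Proposition \ref{fusion} and (G1)
show that $p\mid\dim\cB_{ss}$. Then $a=2$ by (G2), a contradiction.
\end{proof}

\section{Hopf algebras of dimension $dp$}\label{hopf}

Let $\dim H=dp$. Let $g\in H$ and $\alpha\in H^*$ be the modular group-like
elements, with $p$-parts $g_p$ and $\alpha_p$. Up to inversion, $\alpha$ and $g$
are the distinguished invertible objects of $\Rep H$ and $\Rep H^*$.

\begin{lemma}\label{modular}
If $p$ is large, then $g_p=1$ or $\alpha_p=1$.
\end{lemma}

\begin{proof}
Suppose that both have order $p$. Put $K=k\langle g_p\rangle$. Let $R$ be the
algebra of coinvariants of the projection $H\to k^{\langle\alpha_p\rangle}$. Since
$\dim R=d<p$, it does not contain $K$. So $\alpha_p(g_p)\ne1$, and $H=R\#K$ is a
bosonization.

The elements $g_p$ and $\alpha_p$ generate a group $\Delta\simeq(\ZZ/(p))^2$ in the
double $D(H)$. Restriction to $\Delta$ gives a ring homomorphism
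\[
\ch:\Gr(\Rep D(H))\otimes\ZZ_p\longrightarrow\ZZ_p[\widehat\Delta].
\]
Let $a=g_p^x$, and let $\eta$ be the character of $K$ with $\eta(g_p)=\zeta^y$. Put
$\lambda=(x,y)$. Then $V_\lambda=H\otimes_Kk_\eta$ is a Yetter--Drinfeld module,
with coaction $h\otimes1\mapsto h_{(1)}a\mathcal S(h_{(3)})\otimes(h_{(2)}\otimes1)$.
We identify $\lambda$ with the weight of $1\otimes1$. Then
$\ch V_\lambda=[\lambda]\ch V_0$, and $\ch V_0$ is a unit since $\dim V_0=d$. So
$\ch$ is surjective.

Induction from $\Delta$, followed by $\ch$, is multiplication by an element of
augmentation $d^2$, which is a unit. So $\ch$ splits as a map of modules. It
therefore identifies $\ZZ_p[\widehat\Delta]$ with a local factor, whose idempotent
we call $\mathbf e$. The elements $\mathbf eV_\lambda$ form a basis of this factor.

Let $u$ be the Drinfeld element and $\theta=(u\mathcal S(u))^{-1}$. Lemma
\ref{rot}\,(b) applies to $\theta$, with $i=2$. The element $u$ acts on
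$1\otimes1\in V_\lambda$ by $\eta(a)^{\pm1}$, and
$u\mathcal S(u)^{-1}=g^{\pm1}\alpha^{\pm1}$. Hence $\theta_p$ acts on $V_\lambda$
by the scalar $\zeta^{q(\lambda)}$, where
\[
q(x,y)=\pm2xy+c_1x+c_2y,\qquad c_1c_2\ne0 .
\]
Write $\mathbf e=\sum_\lambda\phi_\lambda\,\mathbf eV_\lambda$. By Lemma
\ref{rot}\,(b), $\phi=\sum\phi_\lambda[\lambda]$ is supported on the nondegenerate
conic $q=0$. Moreover, $\phi\cdot\ch V_0=1$.

Let $\lambda\ne0$ lie in the support of $\phi$. The term of this product coming
from $\lambda$ and the weight $0$ of $V_0$ must cancel. So $\lambda-\lambda'$ lies
on the conic for some nonzero weight $\lambda'$ of $V_0$. The conic meets each of
its nontrivial translates in at most two points. Hence $\phi$ has at most $2d$
terms. By Lemma \ref{rect}, the identity $\phi\cdot\ch V_0=1$ lifts to Laurent
polynomials. So $V_0$ has a single weight, which is $0$.

Thus $g_p$ commutes with $R$, and is central in $H$. For a nonzero left integral
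$\Lambda$ we get $\alpha(g_p)\Lambda=\Lambda g_p=g_p\Lambda=\Lambda$. This
contradicts $\alpha_p(g_p)\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{modular}, Theorem \ref{cat} applies to one of the Morita equivalent
categories $\Rep H$ and $\Rep H^{*\mathrm{cop}}$. This gives (b). It also shows
that $D(H)$ has a semisimple quotient Hopf algebra $L$ with $p\mid\dim L$. The
images $L_1$ of $H$ and $L_2$ of $H^{*\mathrm{cop}}$ are semisimple, and
$L=L_2L_1$. By \cite[Lemma 3.38]{DGNO}, applied to their categories of comodules,
$\dim L$ divides $\dim L_1\dim L_2$. So $H$ or $H^*$ has a semisimple quotient of
dimension divisible by $p$. Dualizing gives (a).
\end{proof}

\begin{remark}
Both alternatives in (a) are needed. Consider the Hopf algebra of dimension $4p$
generated by a group-like $g$ and a $(g,1)$-skew primitive $x$, with $g^{2p}=1$,
$gx=-xg$ and $x^2=1-g^2$. Its semisimple quotients have dimension at most $2$, and
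so do the semisimple Hopf subalgebras of its dual. Some lower bound on $p$ is
needed in (b), as the group algebra of $A_5$ shows for $p=5$.
\end{remark}

\begin{thebibliography}{DGGPR2}

\bibitem[Be]{Be} F. R. Beyl, \emph{The Schur multiplicator of $SL(2,\ZZ/m\ZZ)$ and
the congruence subgroup property}, Math. Z. 191 (1986).

\bibitem[BLR]{BLR} Y. Bilu, V. Lev and I. Ruzsa, \emph{Rectification principles in
additive number theory}, Discrete Comput. Geom. 19 (1998).

\bibitem[Br]{Br} R. Brauer, \emph{On groups whose order contains a prime number to
the first power I}, Amer. J. Math. 64 (1942).

\bibitem[BP]{BP} S. Burciu and S. Palcoux, \emph{Burnside type results for fusion
categories}, arXiv:2302.07604.

\bibitem[Ca]{Ca} J. W. S. Cassels, \emph{On a conjecture of R. M. Robinson about
sums of roots of unity}, J. Reine Angew. Math. 238 (1969).

\bibitem[CN]{CN} Y.-L. Cheng and S.-H. Ng, \emph{On Hopf algebras of dimension
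$4p$}, J. Algebra 328 (2011).

\bibitem[DGGPR1]{DGGPR1} M. De Renzi, A. Gainutdinov, N. Geer, B. Patureau-Mirand
and I. Runkel, \emph{3-dimensional TQFTs from non-semisimple modular categories},
Selecta Math. 28 (2022).

\bibitem[DGGPR2]{DGGPR2} M. De Renzi, A. Gainutdinov, N. Geer, B. Patureau-Mirand
and I. Runkel, \emph{Mapping class group representations from non-semisimple
TQFTs}, Commun. Contemp. Math. 25 (2023).

\bibitem[DGNO]{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik, \emph{On
braided fusion categories I}, Selecta Math. 16 (2010).

\bibitem[E]{E} P. Etingof, \emph{On Vafa's theorem for tensor categories}, Math.
Res. Lett. 9 (2002).

\bibitem[EG]{EG} P. Etingof and S. Gelaki, \emph{Some properties of
finite-dimensional semisimple Hopf algebras}, Math. Res. Lett. 5 (1998).

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik,
\emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

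\bibitem[EGNO2]{EGNO2} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik,
\emph{Tensor categories of prime Frobenius--Perron dimension}, arXiv:2612.45644.

\bibitem[EN]{EN} P. Etingof and D. Nikshych, \emph{Tensor categories of
Frobenius--Perron dimension $pq$}, arXiv:2612.48448.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{Weakly
group-theoretical and solvable fusion categories}, Adv. Math. 226 (2011).

\bibitem[GR]{GR} A. Gainutdinov and I. Runkel, \emph{Projective objects and the
modified trace in factorisable finite tensor categories}, Compos. Math. 156 (2020).

\bibitem[Ga]{Ga} G. A. Garc\'\i a, \emph{On Hopf algebras of dimension $p^3$},
Tsukuba J. Math. 29 (2005).

\bibitem[KSZ]{KSZ} Y. Kashina, Y. Sommerh\"auser and Y. Zhu, \emph{On higher
Frobenius--Schur indicators}, Mem. Amer. Math. Soc. 181 (2006).

\bibitem[Ng]{Ng} S.-H. Ng, \emph{Hopf algebras of dimension $2p$}, Proc. Amer.
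Math. Soc. 133 (2005).

\bibitem[NS]{NS} S.-H. Ng and P. Schauenburg, \emph{Congruence subgroups and
generalized Frobenius--Schur indicators}, Comm. Math. Phys. 300 (2010).

\bibitem[NW]{NW} S.-H. Ng and X. Wang, \emph{On stable twist 2-groups of quasi-Hopf
algebras}, arXiv:2610.40228.

\bibitem[Sc]{Sc} P. Schauenburg, \emph{The monoidal center construction and
bimodules}, J. Pure Appl. Algebra 158 (2001).

\bibitem[Sh1]{Sh1} K. Shimizu, \emph{The monoidal center and the character
algebra}, J. Pure Appl. Algebra 221 (2017).

\bibitem[Sh2]{Sh2} K. Shimizu, \emph{Non-degeneracy conditions for braided finite
tensor categories}, Adv. Math. 355 (2019).

\bibitem[SZ]{SZ} Y. Sommerh\"auser and Y. Zhu, \emph{Hopf algebras and congruence
subgroups}, Mem. Amer. Math. Soc. 219 (2012).

\bibitem[ZLY]{ZLY} X. Zhen, G. Liu and J. Yu, \emph{Hopf algebras of dimension $pq$
are trivial}, arXiv:2611.39864.

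\bibitem[Z]{Z} Y. Zhu, \emph{Hopf algebras of prime dimension}, Internat. Math.
Res. Notices (1994).

\end{thebibliography}

\end{document}
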